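\documentclass[12pt]{amsart}

\usepackage{fullpage,amssymb,amsmath,amsthm,tikz}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{plain}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Cs}{\mathcal{C}}

\numberwithin{equation}{section}

\begin{document}

\title{Cantor's onion: a short construction by explicit formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fletcher and Martin proved that for integers $d,m\ge2$ with $1/d+1/m<1$, some uniformly quasiregular map of $\Sph^3$ of degree $d^2+m^2$ has a Cantor set of concentric round spheres as its Julia set. We give a short elementary proof. Their construction joins two power maps on an abstract manifold, which is then identified with a round shell by means of Kneser's isotopy theorem and the Lipschitz approximation theorem of Tukia and V\"ais\"al\"a. We join the two maps by a formula: each is changed to be the identity on a small open set, and the unit sphere is flattened into that set. The proof is the same in every dimension $n\ge3$, and it bounds the dilatation of the iterates in terms of $d$ and $m$.
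\end{abstract}

\maketitle

\section{Introduction}

A non-injective self-map $f$ of $\Sph^n=\R^n\cup\{\infty\}$ is uniformly quasiregular (uqr) if its iterates are quasiregular and their maximal dilatations $K(f^j)$ are bounded. Its Fatou set $\F(f)$ is the largest open set on which the iterates are normal, and its Julia set $\J(f)$ is the rest of the sphere. The following examples in dimensions $n\ge3$ are the background to this paper:
\begin{itemize}
\item the conformal trap maps of \cite{IM96,Mar97} and the maps of polynomial type of Nicks \cite{Ni}, whose Julia sets are Cantor sets;
\item the power maps of Mayer \cite{May97}, whose Julia set is the unit sphere;
\item the maps of Martin and Peltonen \cite{MP} with infinitely many Fatou components, which include a counterpart of $z^2-1$;
\item ``Cantor's onion'' of Fletcher and Martin \cite{FM}, a map of $\Sph^3$ whose Julia set is a Cantor set of spheres.
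\end{itemize}
The last is a counterpart of the rational maps $z^d+\lambda/z^m$ of McMullen \cite{McM88}. Our purpose is to give a short proof of its existence. The case $n=3$ of the following statement is \cite[Theorem~1.1]{FM}.

\begin{theorem}\label{thm:main}
Let $n\ge3$, and suppose that the integers $d,m\ge2$ satisfy $1/d+1/m<1$. Then some uqr map $f\colon\Sph^n\to\Sph^n$ of degree $d^{n-1}+m^{n-1}$ has Julia set
\[
\J(f)=\bigcup_{t\in\Cs}\{x:|x|=e^t\},
\]
where $\Cs\subset\R$ is a Cantor set. We have $\dim_H\J(f)=n-1+s$, with $s\in(0,1)$ defined by $d^{-s}+m^{-s}=1$. If $\alpha=\min\Cs$ and $\beta=\max\Cs$, then the components of $\F(f)$, infinite in number, are:
\begin{itemize}
\item the invariant set $W_\infty=\{|x|>e^\beta\}\cup\{\infty\}$, on which $f^j\to\infty$ locally uniformly; it is the immediate basin of the fixed point $\infty$, whose local index is $d^{n-1}$;
\item the ball $T=\{|x|<e^\alpha\}$, which $f$ maps onto $W_\infty$;
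\item the shells $\{e^a<|x|<e^b\}$, where $(a,b)$ is a bounded component of $\R\setminus\Cs$.
\end{itemize}
All of them but $W_\infty$ are strictly preperiodic.
\end{theorem}

The extension to $n>3$ is announced in \cite[Remark~6.6]{FM}, with an outline but without the details. Our argument is the same for every $n$.

The difficulty in the theorem is to find one quasiregular map that is a power map near $\infty$ and an inverted power map, with another exponent, near $0$. In \cite[Proposition~4.1]{FM}, two balls are slit and glued crosswise, and the resulting space is given a Lipschitz atlas. This space is recognised as a connected sum homeomorphic to a shell. The homeomorphism is corrected near the boundary using Kneser's isotopy theorem, and is then made bi-Lipschitz using the approximation theorem of Tukia and V\"ais\"al\"a \cite{TV}. A way to replace the approximation step, by spheroidal coordinates and flows of vector fields, is sketched in \cite[Remark~6.6]{FM}, where the omitted details are described as lengthy.

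The proof below needs no auxiliary manifold, and no isotopy, approximation or extension theorem. It rests on three observations.
\begin{enumerate}
\item In Zorich coordinates a power map is $u\mapsto ku$. Subtracting a periodic $(k-1)$-Lipschitz bump turns it into the identity on an open set $U$ that does not depend on~$k$.
\item The unit sphere can be flattened into $U$, identifying its two hemispheres, by a map that is the identity near $\infty$. After this flattening, one modified power map can be applied outside the sphere and another inside, since both are the identity on $U$.
\item If $G$ is the resulting map, then $f=\varepsilon G$ has the required dynamics for all small $\varepsilon>0$. So the image of the region where the gluing takes place need not be controlled; it only has to be bounded.
\end{enumerate}
The first two are carried out in Section~\ref{sec:glue} and the third in Section~\ref{sec:uqr}. We quote only basic properties of quasiregular maps and of the Zorich map, and two textbook formulas for dimension.

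Several ideas are borrowed. The two outer maps, the system on heights, the deduction of uniform quasiregularity and the computation of dimension follow \cite{FM}, as does the idea of joining two maps along a slit. The principle that distortion is harmless in a region which orbits visit only once is familiar from \cite{Sh,IM96}. Making a quasiregular map conformal on some balls is part of the trap method \cite{IM96,Mar97}, and Nicks \cite{Ni} does this to a power map using Sullivan's annulus theorem. Our flattening imitates the Joukowski map $z+1/z$. Quasiregular versions of that map, and of $z^d+z^{-d}$ with equal exponents, were given by Fletcher and Macclure \cite[\S5]{FMac}. The small parameter $\varepsilon$ plays the part of McMullen's $\lambda$.

\section{The Zorich map and power maps}\label{sec:zorich}

We use the following facts from \cite[Chs.~I--III]{Ri}. A locally Lipschitz map $g$ is $K$-quasiregular exactly when
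\[
K^{-1}|Dg|^n\le J_g\le K\min_{|\xi|=1}|Dg\,\xi|^n\qquad\text{almost everywhere}.
\]
So for such a map it suffices to check $K$-quasiregularity off a hyperplane or a sphere. Compositions satisfy $K(g_1\circ g_2)\le K(g_1)K(g_2)$, and $K(g^{-1})=K(g)$ if $g$ is injective. An isolated point is removable for a quasiregular map that extends continuously to it, with values in $\Sph^n$. Non-constant quasiregular maps are open, and the degree of such a self-map of $\Sph^n$ is the sum of its local indices over any fibre.

Write $u=(y,t)\in\R^{n-1}\times\R$, and let $\bar y$ be $y$ with the sign of its last coordinate changed. Let $R$ be the reflection of $\R^n$ in $\{x_n=0\}$, and put $S_t=\{|x|=e^t\}$. Let $\Gamma$ be the group of isometries
\[
u\mapsto Eu+b,\qquad E=\operatorname{diag}(\pm1,\dots,\pm1,1),\quad\det E=1,\quad b\in\Lambda:=2\Z^{n-1}\times\{0\}.
\]
Take a bi-Lipschitz map $\psi$ of $[0,1]^{n-1}$ onto the hemisphere $S_0\cap\{x_n\ge0\}$. Extend it to $\R^{n-1}$ by reflecting in the faces of the cubes in the domain and by $R$ in the range. The Zorich map is $h(y,t)=e^t\psi(y)$, with $\psi$ oriented so that $h$ is sense-preserving. A \emph{beam} is the product of a closed unit cube of the integer grid with $\R$. The map $h$ has these properties; see \cite{Zo}, \cite[I.3.3]{Ri} or \cite[\S6.5.4]{IM01}.
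\begin{enumerate}
\item[(Z1)] $h$ is a quasiregular map of $\R^n$ onto $\R^n\setminus\{0\}$ whose fibres are the orbits of $\Gamma$. We write $K_h=K(h)$.
\item[(Z2)] On each beam, $h$ is a locally bi-Lipschitz homeomorphism onto one of the two sets $\{\pm x_n\ge0\}\setminus\{0\}$.
\item[(Z3)] $|h(y,t)|=e^t$ and $h(\bar y,t)=Rh(y,t)$.
\end{enumerate}

\begin{lemma}\label{lem:descend}
Suppose that $F\colon\R^n\to\R^n$ is Lipschitz and quasiregular, and sends each $\Gamma$-orbit into a $\Gamma$-orbit. Then the equation $g\circ h=h\circ F$ defines a quasiregular self-map $g$ of $\R^n\setminus\{0\}$, and $K(g)\le K_h^2K(F)$.
\end{lemma}

\begin{proof}
By (Z1), $g$ is well defined. On each of the two sets in (Z2) it equals $h\circ F\circ h^{-1}$, where $h^{-1}$ takes values in a beam. So $g$ is locally Lipschitz, and it is $K_h^2K(F)$-quasiregular off $\{x_n=0\}$.
\end{proof}

We say that $F$ \emph{induces} $g$. For an integer $k\ge2$, the map $u\mapsto ku$ induces Mayer's power map $P_k$ \cite{May97}. It sends $S_t$ onto $S_{kt}$, and so extends to a quasiregular self-map of $\Sph^n$ fixing $0$ and $\infty$. Its degree is $k^{n-1}$: two adjacent beams form a fundamental domain for $\Gamma$, and they are stretched onto $2k^{n-1}$ beams, half of which lie over each half-space.

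Let $\iota(x)=Rx/|x|^2$. This is a sense-preserving M\"obius map which equals $R$ on $S_0$, and $\iota(h(y,t))=h(\bar y,-t)$ by (Z3). The two maps to be joined are
\[
P=P_d\quad\text{and}\quad Q=P_m\circ\iota,\qquad\text{with}\quad|P(x)|=|x|^d,\quad|Q(x)|=|x|^{-m}.
\]

\section{The model on heights}\label{sec:1d}

The \emph{height} of $x$ is $\log|x|$. For a parameter $\beta>0$, to be chosen in Section~\ref{sec:uqr}, put $\varepsilon=e^{-(d-1)\beta}$. The maps $\varepsilon P$ and $\varepsilon Q$ act on heights by
\[
\phi_1(t)=dt-(d-1)\beta\qquad\text{and}\qquad\phi_2(t)=-mt-(d-1)\beta.
\]
Let $\theta=1-1/d-1/m$, which lies in $(0,1)$ by hypothesis, and let $\alpha=-d\beta/m$. Then
\[
\phi_1(\beta)=\phi_2(\alpha)=\beta,\qquad\phi_1(\theta\beta)=\phi_2(\theta\alpha)=\alpha.
\]
So $[\alpha,\beta]$ is the disjoint union of
\[
I_2=[\alpha,\theta\alpha],\qquad\Delta=(\theta\alpha,\theta\beta),\qquad I_1=[\theta\beta,\beta],
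\]
and $\phi_i(I_i)=[\alpha,\beta]$ for $i=1,2$. Let $\phi=\phi_i$ on $I_i$, and let $\Cs$ be the set of points of $[\alpha,\beta]$ whose $\phi$-orbit never meets $\Delta$.

\begin{lemma}\label{lem:1d}
The set $\Cs$ is a Cantor set with minimum $\alpha$ and maximum $\beta$. Its Hausdorff and box dimensions equal the solution $s$ of $d^{-s}+m^{-s}=1$.
\end{lemma}

\begin{proof}
The similarities $\phi_1^{-1}$ and $\phi_2^{-1}$, of ratios $1/d$ and $1/m$, send $[\alpha,\beta]$ onto disjoint subintervals, and $\Cs$ is their attractor. So it is a Cantor set. It contains $\alpha$ and $\beta$ because $\phi(\alpha)=\phi(\beta)=\beta$. A self-similar set with disjoint pieces and ratios $r_i$ has Hausdorff and box dimension $s$, where $\sum r_i^s=1$ \cite[Theorem~9.3]{Fa}.
\end{proof}

\section{The gluing of the two power maps}\label{sec:glue}

\begin{proposition}\label{prop:glue}
There is a quasiregular map $G\colon\Sph^n\to\Sph^n$ such that $G=P$ near $\infty$, $G=Q$ near $0$, and $G^{-1}(\infty)=\{0,\infty\}$.
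\end{proposition}

The planar picture is this. The map $z+1/z$ sends the unit circle onto a slit, and each side of the circle onto the complement of the slit. Its two halves may therefore be followed by two different maps, provided that these agree on the slit. We make the two power maps agree on an open set, and place the slit inside that set.

\begin{proof}
Let $U=h(\{|u|<\frac12\})$. This is an open neighbourhood of the point $p=h(0)\in S_0$.

\smallskip
\emph{Step 1: power maps that are the identity on $U$.} On the closed unit ball put
\[
v(u)=\min\{|u|,\,1-|u|\}\,\frac{u}{|u|},\qquad v(0)=0.
\]
The translates of this ball by $\Lambda$ have disjoint interiors, and $v$ vanishes on its boundary. Extend $v$ to these translates $\Lambda$-periodically, and by zero to the rest of $\R^n$. In the unit ball, $Dv$ multiplies the radial direction by $\pm1$ and the tangential directions by a number in $[0,1]$. So $v$ is $1$-Lipschitz. For an integer $k\ge2$, define
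\begin{equation}\label{eq:L}
L_k(u)=ku-(k-1)v(u).
\end{equation}
Almost everywhere $|DL_k-kI|\le k-1$, so $DL_k$ has positive determinant and singular values in $[1,2k-1]$. Thus the Lipschitz map $L_k$ is quasiregular, with $K(L_k)\le(2k-1)^{n-1}$.

If $u\mapsto Eu+b$ belongs to $\Gamma$, then $v(Eu+b)=Ev(u)$, and hence $L_k(Eu+b)=EL_k(u)+kb$. By Lemma~\ref{lem:descend}, $L_k$ induces a quasiregular self-map $g_k$ of $\R^n\setminus\{0\}$. We have $L_k(u)=u$ when $|u|\le\frac12$, and $L_k(u)=ku$ when $u=(y,t)$ with $|t|\ge1$. So $g_k$ extends to a quasiregular self-map of $\Sph^n$, finite on $\R^n$, with
\begin{equation}\label{eq:g}
g_k=\mathrm{id}\ \text{ on }U,\qquad g_k=P_k\ \text{ near $0$ and $\infty$}.
\end{equation}

\smallskip
\emph{Step 2: flattening the unit sphere into $U$.} We construct a Lipschitz map $A\colon\{|x|\ge1\}\to\R^n$, quasiregular on $\{|x|>1\}$, such that
\begin{equation}\label{eq:A}
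A(x)=x\ \text{ for large }|x|,\qquad A(Rx)=A(x)\in U\ \text{ for }x\in S_0.
\end{equation}
It is easier to flatten an octahedron; see Figure~\ref{fig:flat}. Write $x=(x',x_n)$ and $\|x\|=\sum_i|x_i|$. For $\|x\|\ge1$, put
\begin{equation}\label{eq:A0}
A_0(x)=\big(x',\ \max\{-w,\min\{x_n,w\}\}\big),\qquad\text{where }w=2(\|x\|-1).
\end{equation}
This map is Lipschitz and piecewise affine, with finitely many pieces. Its last coordinate is $x_n$ where $|x_n|\le w$, and is $w\operatorname{sgn}x_n$ elsewhere. So its Jacobian is $1$ or $2$ on each piece, and $A_0$ is quasiregular on $\{\|x\|>1\}$. If $\|x\|\ge2$, then $w\ge\|x\|\ge|x_n|$ and $A_0(x)=x$. If $\|x\|=1$, then $A_0(x)=(x',0)=A_0(Rx)$.

Next take $\delta>0$ with $\{|x-p|\le4\delta\}\subset U$, and define two radial maps of $\R^n$ by
\[
\rho(x)=\frac{\|x\|}{|x|}\,x,\quad\rho(0)=0,\qquad\qquad\sigma(x)=p+\min\{1,\delta|x-p|\}\,(x-p).
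\]
The map $\rho$ is a sense-preserving bi-Lipschitz homeomorphism that commutes with $R$ and satisfies $|\rho(x)|=\|x\|$. The map $\sigma$ is the identity for $|x-p|\ge1/\delta$. For $0<r=|x-p|<1/\delta$, its derivative multiplies the radial direction by $2\delta r$ and the tangential directions by $\delta r$. So $\sigma$ is Lipschitz and quasiconformal. It sends the closed unit ball, on which $|x-p|\le2$, into $U$. Now set
\[
A=\sigma\circ\rho\circ A_0\circ\rho^{-1}.
\]
The map $\rho\circ A_0\circ\rho^{-1}$ is the identity for $|x|\ge2$. On $S_0$ it takes the same value at $x$ and $Rx$, and this value lies in the closed unit ball. So $A$ has the required properties.

\smallskip
\emph{Step 3: gluing.} Put $G(0)=G(\infty)=\infty$ and
\begin{equation}\label{eq:G}
G(x)=\begin{cases}
g_d(A(x))&\text{if }1\le|x|<\infty,\\
g_m(A(\iota(x)))&\text{if }0<|x|\le1.
\end{cases}
\end{equation}
For $x\in S_0$ we have $A(\iota(x))=A(Rx)=A(x)\in U$, so by \eqref{eq:g} both formulas give $A(x)$. Since $U$ is open, $G$ equals $A$ just outside $S_0$ and $A\circ\iota$ just inside, so it is Lipschitz near $S_0$. On each side of $S_0$ it is a composition of quasiregular maps. Hence $G$ is quasiregular on $\R^n\setminus\{0\}$, and it is finite there. By \eqref{eq:g} and \eqref{eq:A}, it equals $P_d=P$ near $\infty$ and $P_m\circ\iota=Q$ near $0$.
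\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05]
\draw[dashed] (-1,0)--(0,2)--(1,0)--(0,-2)--cycle;
\filldraw[very thick,fill=gray!20] (-1,0)--(0,1)--(1,0)--(0,-1)--cycle;
\node at (0,0) {\small $\|x\|<1$};
\draw[->,thick] (1.8,0)--node[above]{$A_0$}(3.2,0);
\draw[dashed] (4,0)--(5,2)--(6,0)--(5,-2)--cycle;
\draw[very thick] (4,0)--(6,0);
\end{tikzpicture}
\caption{The map $A_0$ in the $(x_1,x_n)$-plane. It closes the shaded hole to a slit by moving points vertically, and it fixes everything outside the dashed curve.}
\label{fig:flat}
\end{figure}

\section{The map and the dilatation of its iterates}\label{sec:uqr}

Fix $G$ as in Proposition~\ref{prop:glue}, and $\tau>0$ such that $G=P$ for $|x|\ge e^\tau$ and $G=Q$ for $|x|\le e^{-\tau}$. On the compact shell $N=\{e^{-\tau}\le|x|\le e^\tau\}$ the map $G$ is bounded. Neither $G$ nor $\tau$ depends on $\beta$, and $\theta>0$. So we can fix $\beta$ so large that
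\begin{equation}\label{eq:beta}
[-\tau,\tau]\subset\Delta=(-d\theta\beta/m,\ \theta\beta)\qquad\text{and}\qquad\max_N|G|<e^{d\theta\beta}.
\end{equation}
The map of Theorem~\ref{thm:main} is
\[
f=\varepsilon G,\qquad\varepsilon=e^{-(d-1)\beta}.
\]
Let $W_\infty$ and $T$ be as in the theorem, and let $M$ be the open shell of points with height in $\Delta$. These three sets are pairwise disjoint.

\begin{lemma}\label{lem:map}
The map $f$ has degree $d^{n-1}+m^{n-1}$, and it fixes $\infty$ with local index $d^{n-1}$. In addition:
\begin{enumerate}
\item $f(S_t)=S_{\phi_1(t)}$ for $t\ge\theta\beta$, and $f(S_t)=S_{\phi_2(t)}$ for $t\le\theta\alpha$;
\item $f(M)\subset T$ and $f(T)=f(W_\infty)=W_\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $P^{-1}(\infty)=\{\infty\}$ and $Q^{-1}(\infty)=\{0\}$, the local indices of $f$ at $\infty$ and $0$ are $\deg P=d^{n-1}$ and $\deg Q=m^{n-1}$. Their sum is the degree of $f$, because $f^{-1}(\infty)=\{0,\infty\}$.

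By \eqref{eq:beta}, $f=\varepsilon P$ at heights $t\ge\theta\beta$ and $f=\varepsilon Q$ at heights $t\le\theta\alpha$. This gives (1), and hence $f(T)=f(W_\infty)=W_\infty$. Finally, $|G|<e^{d\theta\beta}$ throughout $M$. On $N$ this is \eqref{eq:beta}, and on $M\setminus N$ we have either $|G(x)|=|x|^d<e^{d\theta\beta}$ or $|G(x)|=|x|^{-m}<e^{-m\theta\alpha}=e^{d\theta\beta}$. So $|f|<e^{\phi_1(\theta\beta)}=e^\alpha$ on $M$.
\end{proof}

\begin{proposition}\label{prop:uqr}
The map $f$ is uqr, with $K(f^j)\le K_h^4K(G)$ for every $j\ge1$.
\end{proposition}

\begin{proof}
The maps $\varepsilon P$ and $\varepsilon Q$ are induced by the sense-preserving similarities
\[
(y,t)\mapsto(dy,\phi_1(t))\qquad\text{and}\qquad(y,t)\mapsto(m\bar y,\phi_2(t)).
\]
So any finite composition $q$ of them, including the empty one, is induced by a similarity, and $K(q)\le K_h^2$ by Lemma~\ref{lem:descend}. Near each point outside $M$, the map $f$ is $\varepsilon P$ or $\varepsilon Q$, because $M$ contains the compact set $N$. By Lemma~\ref{lem:map}(2), no orbit visits $M$ twice. Hence near any point of $\Sph^n$ the iterate $f^j$ has the form $q$ or $q'\circ f\circ q$, for such compositions $q$ and $q'$. The bound follows, as $K(f)=K(G)$.
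\end{proof}

\section{The Julia set and the Fatou components}\label{sec:dyn}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Section~\ref{sec:uqr} shows that $f$ is uqr, with the stated degree and local index, and that $f(T)=f(W_\infty)=W_\infty$. Put $X=\bigcup_{t\in\Cs}S_t$. By Lemma~\ref{lem:1d}, $X$ is a compact nowhere dense subset of $\R^n$, and $f(X)\subset X$ by Lemma~\ref{lem:map}(1).

For finite $x\in W_\infty$ we have $\log|f^j(x)|-\beta=d^j(\log|x|-\beta)$, so $f^j\to\infty$ locally uniformly on $W_\infty$. A point outside $X\cup T\cup W_\infty$ has height in $[\alpha,\beta]\setminus\Cs$, so its orbit meets $M$. By Lemma~\ref{lem:map}(2), every orbit starting outside $X$ therefore enters the open set $W_\infty$. Hence $f^j\to\infty$ locally uniformly on $\Sph^n\setminus X$, and this set lies in $\F(f)$. On a neighbourhood of a point $x\in X$, a limit of iterates would equal $\infty$ on a dense set and be finite at $x$, so it could not be continuous. Thus $\J(f)=X$.

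The components of $\Sph^n\setminus X$ are $W_\infty$, $T$ and the shells over the bounded components of $\R\setminus\Cs$, of which a Cantor set has infinitely many. The Fatou set is the basin of $\infty$, so it is completely invariant, and the open map $f$ sends components onto components. Each component is eventually sent onto the invariant component $W_\infty$, so all the others are strictly preperiodic.

Lastly, $(t,\xi)\mapsto e^t\xi$ is a bi-Lipschitz map of $\Cs\times S_0$ onto $X$. Hausdorff dimension is additive on a product when one factor has equal Hausdorff and upper box dimensions \cite[Corollary~7.4]{Fa}. So $\dim_HX=n-1+s$ by Lemma~\ref{lem:1d}.
\end{proof}

\begin{remark}[Dilatation]
The map $A$ depends only on the choice of $h$ and $\delta$, and not on $d$ or $m$. Step~1, Lemma~\ref{lem:descend} and Proposition~\ref{prop:uqr} therefore give the bound
\[
K(f^j)\le K_h^6\,K(A)\,\big(2\max\{d,m\}-1\big)^{n-1}\qquad(j\ge1),
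\]
which is polynomial in $d$ and $m$.
\end{remark}

\begin{remark}[Prescribed endpoints]
The construction in \cite{FM} allows any $\alpha<\beta$, whereas we took $\beta$ large and $\alpha=-d\beta/m$. This loses nothing. For $a>0$ and $b\in\R$, conjugation by the quasiconformal map $x\mapsto e^b|x|^{a-1}x$ replaces $\Cs$ by $a\Cs+b$ and preserves every assertion of Theorem~\ref{thm:main}.
\end{remark}

\end{document}
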